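\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\uw}{\underline{w}}
\newcommand{\Par}{\mathrm{Par}^{\mathrm{BS}}}
\newcommand{\Alg}{\mathcal{A}^{\mathrm{BS}}}
\newcommand{\Diag}{\mathcal{D}^{\mathrm{BS}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\isom}{\xrightarrow{\sim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}[subsubsection]{Theorem}
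\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\title{The monodromic Riche--Williamson theorem for Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the 2-category of monodromic Bott--Samelson parity complexes of any complex Kac--Moody group is equivalent, on all blocks, to a 2-category of monodromic Soergel bimodules. The coefficients may be any noetherian domain of finite global dimension, and Demazure surjectivity is not assumed. The monodromy need not be torsion; the one condition imposed on it is necessary for parity extensions to exist. Whenever Sandvik's monodromic Soergel calculus is defined, it gives a presentation of this 2-category. We also prove Sandvik's conjecture that minimal IC sheaves can be chosen compatibly with convolution over such rings.
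\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hecke Categories}

Let $G$ be a complex Kac--Moody group with Borel subgroup $B=T\ltimes U$ and Weyl group $(W,S)$. The Hecke algebra of $W$ has an algebraic categorification by Soergel bimodules, which we take in the form given by Abe \cite{Abe}. It has a diagrammatic one due to Elias and Williamson \cite{EW}, and a geometric one by parity sheaves \cite{JMW} on $B\backslash G/B$. Abe identified the first two. Riche and Williamson \cite{RW} identified the last two, for every $G$ and for coefficients satisfying Demazure surjectivity.

\subsection{Monodromic Hecke Categories}

One can twist the two $B$-equivariance conditions by rank one local systems $\cL,\cL'$ on $T$. The resulting categories form a 2-category under convolution, and each is a sum of blocks. Lusztig and Yun \cite{LY} described them for reductive $G$ and $\overline{\mathbb{Q}}_\ell$-coefficients, and Li \cite{Li} described the neutral block for loop groups. Sandvik \cite{Sa25} introduced monodromic parity sheaves. He treated the neutral block for Kac--Moody groups, and all blocks in finite type.

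In \cite{Sa26}, Sandvik constructed monodromic versions of Abe's bimodules and of the Elias--Williamson calculus, and proved them equivalent. His monodromic Riche--Williamson theorem \cite[Theorem 1.5.2]{Sa26} identifies them with parity sheaves under four assumptions:
\begin{enumerate}
\item $G$ is reductive;
\item the coefficient ring is a finite extension of $\Z_\ell$, or its residue field or fraction field;
\item the local systems are torsion, of order invertible in that ring;
\item Demazure surjectivity holds.
\end{enumerate}
The problem of removing the first two is raised in \cite[Remarks 1.5.4 and 7.8.2]{Sa26}. The obstacle named there is that the minimal IC sheaf of a block has no preferred representative, so that convolution could be twisted by a 3-cocycle (cf., \cite{LY,Yun}).

There are related results for tilting sheaves. Dhillon, Li, Yun and Zhu \cite{DLYZ} describe all blocks for loop groups and their central extensions, in the \'etale and de Rham settings, and trivialize the cocycle there. Eberhardt and Eteve \cite{EE} describe the universal monodromic category of a cofree Kac--Moody root datum of adjoint type.

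\subsection{Main Results}

Throughout, $\kk$ is a noetherian domain of finite global dimension. Let $\X$ and $\Y$ be the character and cocharacter lattices of $T$, and put $\fh_\kk=\kk\otimes\Y$. Neither the simple roots nor the simple coroots are required to be linearly independent. The rank one multiplicative local systems on $T$ form the set $\Ch(T,\kk)=\Hom(\Y,\kk^\times)$, with $W$-action $(\cL w)(\lambda)=\cL(w\lambda)$.

\begin{definition}
A simple reflection $s$ is \emph{$\cL$-integral} if $\cL(\alpha_s^\vee)=1$. A $W$-stable subset $\fo\subseteq\Ch(T,\kk)$ is \emph{admissible} if $\cL(\alpha_s^\vee)-1$ is zero or a unit for all $\cL\in\fo$ and $s\in S$.
\end{definition}

Over a field, every $\fo$ is admissible. So is every $\fo$ satisfying (3), since $1-\zeta$ divides $n$ when $\zeta\neq1$ and $\zeta^n=1$. If $\fo$ is not admissible, parity extensions fail to exist already on a minimal parabolic subgroup (Proposition \ref{prop:necessary}). The following theorem therefore covers every $\fo$ for which the parity 2-category is defined.

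We write $\Par$, $\Alg$ and $\Diag$ for the geometric, algebraic and diagrammatic 2-categories of Bott--Samelson objects. Their 1-morphisms include all shifts, and their 2-morphisms have degree $0$.

\begin{theorem}[Monodromic Riche--Williamson]\label{thm:main}
Let $G$ be any complex Kac--Moody group, and let $\fo\subseteq\Ch(T,\kk)$ be admissible.
\begin{enumerate}
\item There is an equivalence of 2-categories
\[\Par(G,\kk,\fo)\simeq\kk\otimes_\Z\Alg(\fh_\Z,W,\fo).\]
\item If no simple root vanishes in $\fh_\kk^*$, then $\Par(G,\kk,\fo)\simeq\Alg(\fh_\kk,W,\fo)$.
\item If $\fh_\kk$ satisfies Demazure surjectivity, then $\Par(G,\kk,\fo)\simeq\Diag(\fh_\kk,W,\fo)$.
\end{enumerate}
These equivalences are the identity on $\fo$, and match the Bott--Samelson objects attached to the same expression.
\end{theorem}

When $\kk$ is a field or a complete local ring, one obtains the corresponding statements for all parity sheaves by taking direct sums and summands. We also deduce an endoscopic description of all blocks (Corollary \ref{cor:endoscopy}).

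The next result was conjectured in \cite[Remark 7.2.2]{Sa26}, for reductive $G$ and torsion monodromy.

\begin{theorem}[Minimal IC Sheaves]\label{thm:minimal}
For $G$ and $\fo$ as above, one can choose a minimal IC sheaf $\theta_\beta$ for each block $\beta$, and isomorphisms $b_{\beta,\gamma}:\theta_\beta\star\theta_\gamma\isom\theta_{\beta\gamma}$, which are associative and unital.
\end{theorem}

\begin{remark}\label{rem:SL2}
In \cite{Sa26}, the role of integrality is played by the condition $\cL s=\cL$. The two conditions agree unless $\alpha_s\in2\X$ and $\cL(\alpha_s^\vee)=-1\neq1$. In that case one must use integrality, as in \cite{LY}. For example, let $G=\mathrm{SL}_2$, let $\kk$ be a field of characteristic $0$, and let $\cL$ have order $2$. Then $\cL s=\cL$, but the IC sheaf of $s$ is clean and invertible, whereas the bimodule $R\otimes_{R^s}R$ is not invertible. We make the corresponding adjustment to the calculus in \S\ref{subsec:diag}.
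\end{remark}

\begin{remark}
Part (3) of Theorem \ref{thm:main} follows from part (2) and \cite[Theorem 1.5.1]{Sa26}. Parts (1) and (2) use no result of \cite{Sa26}. Without Demazure surjectivity the calculus of \cite{Sa26} is not defined, and we do not give a presentation by generators and relations in that case.
\end{remark}

\subsection{Organization}

In \S\ref{sec:bimod} and \S\ref{sec:geom}, we set up the three 2-categories.

In \S\ref{sec:min}, we prove Theorem \ref{thm:minimal}. Rigidifying minimal IC sheaves by a Whittaker model is an idea of Lusztig and Yun \cite{LY}. Betti Whittaker functionals defined by vanishing cycles, and their monoidality, are found in \cite{LNY,Ta}, and for Kac--Moody groups in \cite{EE}. We use a variant based on the rapid decay functor of \cite{KS,FJ}, for which monoidality has a short direct proof.

In \S\ref{sec:max}, we deal with the absence of maximal IC sheaves when $W$ is infinite. These represent the Soergel functor in \cite{LY,Sa26}; for loop groups, Li \cite{Li} replaces them by IC sheaves on a moduli stack of bundles. We construct substitutes by truncating Bott--Samelson complexes. This requires neither purity nor the decomposition theorem, and it is the main new step.

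In \S\ref{sec:soergel}, we show that the resulting Soergel functor is monoidal and fully faithful. The proof of Theorem \ref{thm:main} is completed in \S\ref{sec:proof}.

\section{Monodromic Soergel Bimodules}\label{sec:bimod}

\subsection{Blocks}

Fix an admissible set $\fo$, and let $\cL\in\fo$. A reflection $wsw^{-1}$ is called $\cL$-integral if $s$ is $\cL w$-integral. This is well defined, because the reflection determines $w\alpha_s^\vee$ up to sign. Let $\ell_\cL(w)$ be the number of $\cL$-integral reflections $r$ with $rw<w$. Then
\begin{equation}\label{eq:length}
\ell_\cL(ws)-\ell_\cL(w)=\begin{cases}\ell(ws)-\ell(w)&\text{if $s$ is $\cL w$-integral},\\0&\text{otherwise}.\end{cases}
\end{equation}

The $\cL$-integral reflections generate a normal subgroup $W_\cL^\circ$ of the stabilizer $W_\cL$. A \emph{block} from $\cL$ to $\cL'$ is a coset $\beta=W_\cL^\circ w$ with $\cL w=\cL'$. Blocks form a groupoid under multiplication. By \cite[\S3]{Dy}, every reflection in $W_\cL^\circ$ is $\cL$-integral, and each block $\beta$ has a unique element $w^\beta$ with $\ell_\cL(w^\beta)=0$.

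Let $\uw=(s_1,\dots,s_n)$ be an expression with left monodromy $\cL$. Its block is the block of $s_1\cdots s_n$. We call the letter $s_i$ integral if it is $\cL s_1\cdots s_{i-1}$-integral. By \eqref{eq:length}, $\ell_\cL(w)=0$ if and only if $w$ has an expression with no integral letter. In particular, $w^\beta w^\gamma=w^{\beta\gamma}$.

Let $Z(\uw)$ be the set of products of the subexpressions obtained by omitting some of the integral letters. If $\beta$ is the block of $\uw$, then $w^\beta\in Z(\uw)\subseteq\beta$. For $I\subseteq W$, we say that $\uw$ is \emph{$I$-large} if $\beta\cap I\subseteq Z(\uw)$.

\begin{lemma}\label{lem:large}
If $I$ is finite, every block $\beta$ has an $I$-large expression.
\end{lemma}
\begin{proof}
For each $x\in\beta\cap I$, choose an expression of $x(w^\beta)^{-1}\in W_\cL^\circ$. Its set $Z$ contains both $e$ and $x(w^\beta)^{-1}$. Concatenate these expressions, and append an expression of $w^\beta$.
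\end{proof}

\subsection{Bott--Samelson Bimodules}

Put $R=\Sym(\fh_\kk^*)$, with $\fh_\kk^*$ in degree $2$, and write $M(n)^i=M^{n+i}$. In this subsection we assume that no simple root vanishes in $\fh_\kk^*$. Let $Q$ be obtained from $R$ by inverting all real roots.

Following \cite{Abe}, let $\mathcal C$ be the category of graded $R$-bimodules $M$, free of finite rank as right modules, equipped with a decomposition of $(R,Q)$-bimodules
\[M_Q:=M\otimes_RQ=\bigoplus_{w\in W}M_Q^w,\qquad mf=w(f)m\quad\text{for }m\in M_Q^w,\ f\in R.\]
Morphisms must preserve the decompositions. In a tensor product, $M_Q^v\otimes N_Q^w$ is placed in the component $vw$.

Let $R_w$ be $R$ with right action twisted by $w$, placed in the component $w$. For a reflection $r$ with root $\alpha_r$, put
\[C_r=\{(f,g)\in R\oplus R_r\mid f\equiv g \bmod \alpha_r\}.\]
This is the usual fixed point description of $H_T^\bullet(\mathbb P^1)$. It has the left and right basis $(1,1),(\alpha_r,0)$. If there is $\varpi\in\fh_\kk^*$ with $\langle\alpha_s^\vee,\varpi\rangle=1$, then $f\otimes g\mapsto(fg,fs(g))$ is an isomorphism $R\otimes_{R^s}R\isom C_s$. Indeed, it takes the left basis $1\otimes1$, $1\otimes\varpi-s(\varpi)\otimes1$ to the basis above.

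Put $B_s^\cL=C_s$ if $s$ is $\cL$-integral, and $B_s^\cL=R_s$ otherwise. Put $B_{\uw}^\cL=B_{s_1}^\cL\otimes_RB_{s_2}^{\cL s_1}\otimes_R\cdots$. The 2-category $\Alg(\fh_\kk,W,\fo)$ has object set $\fo$. Its 1-morphisms from $\cL$ to $\cL'$ are the objects of $\mathcal C$ isomorphic to some $B_{\uw}^\cL(n)$ with $\cL s_1s_2\cdots=\cL'$. Our normalization differs from that of \cite{Sa26} by one shift for each integral letter.

This definition uses $\fo$ only as a $W$-set with an integrality relation. Hence $\Alg(\fh_\Z,W,\fo)$ also makes sense. For arbitrary $\kk$, we define $\kk\otimes_\Z\Alg(\fh_\Z,W,\fo)$ by extending scalars in the spaces of 2-morphisms.

\begin{lemma}\label{lem:flat}
If $\kk$ has characteristic $0$, then $\kk\otimes_\Z\Alg(\fh_\Z,W,\fo)\simeq\Alg(\fh_\kk,W,\fo)$.
\end{lemma}
\begin{proof}
The bimodules $B_{\uw}^\cL$ commute with extension of scalars. A right linear map that preserves the decompositions is automatically left linear. So $\Hom^\bullet_{\mathcal C}(M,N)$ is the kernel of the map from all right linear maps $M\to N$ to $\bigoplus_{v\ne w}\Hom_Q(M_Q^v,N_Q^w)$. This kernel commutes with the flat base change $\Z\to\kk$.
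\end{proof}

\subsection{Diagrammatics}\label{subsec:diag}

Suppose that $\fh_\kk$ satisfies Demazure surjectivity, that is, all the maps $\alpha_s:\fh_\kk\to\kk$ and $\alpha_s^\vee:\fh_\kk^*\to\kk$ are onto. For every $W$-set $\tilde\fo$, Sandvik defines a diagrammatic 2-category whose faces are labelled by $\tilde\fo$. By \cite[Theorem 1.5.1]{Sa26}, it is equivalent to $\Alg(\fh_\kk,W,\tilde\fo)$, where $s$ is declared integral at $x$ when $xs=x$. The hypotheses of that theorem hold for Kac--Moody realizations by \cite[\S2.2]{Sa26}, and because $W$ has no parabolic subgroup of type $H_3$.

If integrality on $\fo$ agrees with the condition $\cL s=\cL$, we let $\Diag(\fh_\kk,W,\fo)$ be Sandvik's 2-category for $\fo$.

Otherwise, choose one $\cL$ in each orbit. Let $\tilde\fo=\bigsqcup_\cL W_\cL^\circ\backslash W$, and map it to $\fo$ by $W_\cL^\circ w\mapsto\cL w$. Then $xs=x$ if and only if $s$ is integral for the image of $x$. The group $W_\cL/W_\cL^\circ$ acts by relabelling faces, simply transitively on each fibre over the orbit of $\cL$. We let $\Diag(\fh_\kk,W,\fo)$ be the quotient of Sandvik's 2-category for $\tilde\fo$ by this action. Thus 2-morphisms between expressions in the same block are computed at any lift of the left monodromy, and there are none between different blocks.

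Sandvik's functor commutes with relabelling. Bimodules from different blocks have disjoint sets of nonzero components, so there are no morphisms between them either. In both cases we obtain
\begin{equation}\label{eq:abe}
\Diag(\fh_\kk,W,\fo)\simeq\Alg(\fh_\kk,W,\fo).
\end{equation}

\section{Geometric Monodromic Hecke Category}\label{sec:geom}

\subsection{Preliminaries}

We use the formalism of twisted equivariant sheaves from \cite[\S3 and Appendix A]{Sa25}. A complex with monodromies $(\cL,\cL')$ is a $(T\times T,\cL\boxtimes\cL'^{-1})$-equivariant constructible complex on $U\backslash G/U$, supported on finitely many Bruhat cells. We often regard it as a complex on $G/U$. Convolution is denoted by $\star$, and its unit by $\delta$. The ring $R=\End^\bullet(\delta)$ acts on both sides of every graded Hom space.

For $\cL w=\cL'$, let $j_w$ be the inclusion of the cell of $w$. Let $K_w$ be a rank one equivariant local system on this cell, placed in degree $\ell_\cL(w)-\ell(w)$. It is unique up to isomorphism. Put
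\[\Delta_w=j_{w!}K_w,\qquad\nabla_w=j_{w*}K_w.\]
These are the usual perverse standard and costandard objects, shifted by $[-\ell_\cL(w)]$. Monodromies are omitted from the notation when they are determined by the context.

We collect the standard facts that we need (cf., \cite{LY,Sa25}).

\begin{lemma}\label{lem:facts}
\leavevmode
\begin{enumerate}
\item We have $\End^\bullet(K_w)\cong R_w$. Thus $\Hom^\bullet(\Delta_v,\nabla_w)$ is $R_w$ if $v=w$, and $0$ otherwise.
\item If $\ell(vw)=\ell(v)+\ell(w)$, then $\Delta_v\star\Delta_w\cong\Delta_{vw}$ and $\nabla_v\star\nabla_w\cong\nabla_{vw}$.
\item If $s$ is not integral, then $E_s:=\Delta_s\cong\nabla_s$, and $E_s^\cL\star E_s^{\cL s}\cong\delta$.
\item If $s$ is integral, then $K_s$ extends to a local system $E_s$ on the minimal parabolic subgroup $P_s$. There are distinguished triangles
\[\Delta_s\to E_s\xrightarrow{\epsilon}\delta\to,\qquad\delta[-2]\xrightarrow{\eta}E_s\xrightarrow{q}\nabla_s\to,\]
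with $\epsilon\eta=\pm\alpha_s$. We have
\[\Delta_s\star\nabla_s\cong\delta[-2],\qquad\Delta_s\star E_s\cong E_s[-2],\qquad\nabla_s\star E_s\cong E_s,\]
and likewise with the factors reversed. The object $E_s[1]$ is its own dual for $\star$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equivariant derived category of the cell of $w$ is that of $\mathrm{pt}/T$, which gives (1). Part (2) follows from $BvB\times^BBwB\cong BvwB$.

For (3), the monodromy of $K_s$ around the closed cell is $\chi=\cL(\alpha_s^\vee)^{\pm1}$. Since $\chi-1$ is a unit, the corresponding local system on $\C^\times$ has no cohomology, with or without compact supports. This gives cleanness. It also shows that $\Delta_s\star\Delta_s$ vanishes on the open cell. Its stalk at $e$ is $R\Gamma_c(\C,\kk)[2]=\kk$.

For (4), $\cL$ extends to a multiplicative local system on $P_s$. Twisting by this local system reduces everything to ordinary $B$-biequivariant sheaves on $P_s$. There the assertions are the familiar computations on $P_s/B=\mathbb P^1$, valid with any coefficients (cf., \cite[\S10]{RW}).
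\end{proof}

For $\uw=(s_1,\dots,s_n)$, put $E_{\uw}=E_{s_1}\star\cdots\star E_{s_n}$. The 2-category $\Par(G,\kk,\fo)$ has object set $\fo$, and its 1-morphisms are the complexes isomorphic to shifts of the $E_{\uw}$.

We now justify the admissibility hypothesis. Recall that a complex is \emph{even} if its $*$- and $!$-restrictions to the cells have free cohomology in even degrees and none in odd degrees. A parity complex is the sum of an even complex and a shift of one by $[1]$.

\begin{proposition}\label{prop:necessary}
Let $\cL\in\Ch(T,\kk)$, and suppose that $\cL(\alpha_s^\vee)-1$ is neither zero nor a unit. Then the rank one equivariant local system $K$ on $BsB$ has no parity extension to $P_s$.
\end{proposition}
\begin{proof}
Otherwise $K$, placed in degree $0$, has an even extension $F$. Since $H^1(j_e^*F)=0$, the sheaf $H^1(j_e^*j_{s*}K)$ embeds in $H^2(j_e^!F)$. The stalks of the former are $\kk/(\cL(\alpha_s^\vee)-1)$, a nonzero torsion module. The stalks of the latter are free.
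\end{proof}

\subsection{Convolution Rules}

The next lemma is immediate from Lemma \ref{lem:facts}.

\begin{lemma}\label{lem:rules}
If $s$ is not $\cL v$-integral, then $\Delta_v\star E_s\cong\Delta_{vs}$ and $\nabla_v\star E_s\cong\nabla_{vs}$. If $s$ is $\cL v$-integral and $v<vs$, there are distinguished triangles
\[\Delta_{vs}\to\Delta_v\star E_s\to\Delta_v\to,\qquad\nabla_v[-2]\to\nabla_v\star E_s\to\nabla_{vs}\to,\]
and isomorphisms $\Delta_{vs}\star E_s\cong\Delta_v\star E_s[-2]$ and $\nabla_{vs}\star E_s\cong\nabla_v\star E_s$. The mirror images of these rules hold for convolution on the left.
\end{lemma}

It follows that the $\Delta_w$, the $\nabla_w$ and the $E_{\uw}$ generate the same triangulated categories, and that these are stable under convolution. From now on, all complexes are taken in these categories.

Write $\langle\cS\rangle$ for the smallest class of objects that contains $\cS$ and $0$ and is closed under extensions. Lemma \ref{lem:rules} gives
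\begin{equation}\label{eq:even}
E_{\uw}\in\langle\Delta_x[-2i]:i\ge0\rangle\cap\langle\nabla_x[-2i]:i\ge0\rangle.
\end{equation}
Applied to a reduced expression of $w^\beta$, it gives
\begin{equation}\label{eq:min}
\Delta_{w^\beta}\cong\nabla_{w^\beta},\qquad\Delta_{w^\beta}\star\Delta_{w^\gamma}\cong\Delta_{w^{\beta\gamma}}.
\end{equation}
The object $\Delta_{w^\beta}$ is the \emph{minimal IC sheaf} of $\beta$.

Call $I\subseteq W$ \emph{closed} if it is a lower set for the Bruhat order. For such $I$, let $F|_I$ be the $*$-restriction of $F$ to the corresponding union of cells, extended by zero. If $F'$ is supported on $I$, then $\Hom^\bullet(F,F')=\Hom^\bullet(F|_I,F')$.

Suppose that $Is=I$. Then right convolution with $E_s$, $\Delta_s$ or $\nabla_s$ preserves the categories generated by $\{\Delta_x\}_{x\in I}$ and by $\{\Delta_x\}_{x\notin I}$. Hence it commutes with $(-)|_I$.

\section{Minimal IC Sheaves}\label{sec:min}

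\subsection{Rapid Decay}

Equip $D^b_c(\C,\kk)$ with additive convolution $A\star_+A'=\mathrm{sum}_!(A\boxtimes A')$. For $t\in\mathbb R$, let $H_t=\{z\in\C\mid\re z\ge t\}$. We will use the following fact several times:
\begin{equation}\label{eq:strip}
\text{a constant complex on $[t,t')\times\mathbb R$ has $R\Gamma_c=0$, for $t<t'\le\infty$.}
\end{equation}

Each $A\in D^b_c(\C,\kk)$ is constant on the half-plane $\re z\le t$ for $t\ll0$. By \eqref{eq:strip}, the restriction maps identify the complexes $R\Gamma_c(H_t,A)$ for all such $t$. We denote their common value by $\Lambda(A)$. The following lemma is well known \cite{KS,FJ}; we check it for our coefficients.

\begin{lemma}\label{lem:rapid}
The functor $\Lambda:D^b_c(\C,\kk)\to D^b(\kk)$ is monoidal.
\end{lemma}
\begin{proof}
Take $t,t'\ll0$. Restricting from $\{\re(z+z')\ge t+t'\}$ to its closed subset $H_t\times H_{t'}$ gives a map $\Lambda(A\star_+A')\to\Lambda(A)\otimes^L\Lambda(A')$. These maps are compatible with decreasing $t$ and $t'$. They are associative and unital, by transitivity of restriction.

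The complement of $H_t\times H_{t'}$ is the disjoint union of the open pieces $\re z<t$ and $\re z'<t'$. Project the first piece to the coordinate $z'$. The nonempty fibres are strips as in \eqref{eq:strip}, on which the complex is constant. So this piece has $R\Gamma_c=0$. The same holds for the second piece.
\end{proof}

\subsection{The Whittaker Functional}

Let $U^-$ be the group generated by the negative real root subgroups. We use the following facts from \cite[\S\S6.2, 7.3, 7.4]{Ku}, which depend only on the Cartan matrix. The group $U^-$ is an ind-group acting on $G/U$. The orbit map $U^-\to G/B$ is an open embedding, and $G=\bigsqcup_wU^-\dot wB$.

Let $\psi:U^-\to\C$ be the sum of the coordinates along the negative simple root subgroups. It is a character which restricts to an isomorphism on each $U_{-\alpha_s}$. Define
\[\Phi(F)=\psi_!(F|_{U^-}),\qquad\Psi(F)=\Lambda(\Phi(F)).\]
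The support of $F|_{U^-}$ is a finite-dimensional variety, so $\Phi(F)\in D^b_c(\C,\kk)$.

\begin{proposition}\label{prop:whittaker}
There are natural isomorphisms $\Psi(F)\otimes^L\Psi(F')\isom\Psi(F\star F')$ and $\Psi(\delta)=\kk$, which are associative and unital. If $s$ is not integral, then $\Psi(\Delta_s)\cong\kk$.
\end{proposition}
\begin{proof}
By base change, $(F\star F')|_{U^-}$ is the $!$-pushforward of a complex $\mathcal G$ on $G/B\times U^-$. The restriction of $\mathcal G$ to $\{gB\}\times U^-$ is the tensor product of the stalk $F_g$ with the pullback of $F'$ along $u\mapsto g^{-1}u$. Consider the open embedding
\[U^-\times U^-\to G/B\times U^-,\qquad(u_1,u_2)\mapsto(u_1B,u_1u_2).\]
It pulls $\mathcal G$ back to $F|_{U^-}\boxtimes F'|_{U^-}$. Since $\psi$ is a character, extension by zero gives a map
\begin{equation}\label{eq:lax}
\Phi(F)\star_+\Phi(F')\to\Phi(F\star F').
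\end{equation}
For three factors, both composites are given by extension by zero from the open subset $(U^-)^3$ of the triple convolution space. So \eqref{eq:lax} is associative. It is clearly unital.

By Lemma \ref{lem:rapid}, it remains to show that $\Lambda$ inverts \eqref{eq:lax}. We project to $G/B$ and argue fibrewise. It is enough to show, for $g\notin U^-B$ and every $t$, that the pullback of $F'$ along $u\mapsto g^{-1}u$ has $R\Gamma_c=0$ on $\psi^{-1}(H_t)$.

Translating $u$ changes only $t$, so we may assume that $g=\dot w$ with $w\ne e$. Choose $s$ with $sw<w$. Then $\dot w^{-1}U_{-\alpha_s}\dot w\subseteq U$. Since $F'$ is left $U$-equivariant, the complex on $U^-=U_{-\alpha_s}\times\ker\psi$ is pulled back from $\ker\psi$. In these coordinates $\psi^{-1}(H_t)=H_t\times\ker\psi$. The vanishing now follows from \eqref{eq:strip} and the K\"unneth formula.

Finally, let $s$ be non-integral. Since $U^-\cap P_s=U_{-\alpha_s}$, the complex $\Phi(\Delta_s)$ is the extension by zero of a rank one local system on $\C^\times$, placed in degree $-1$. Let $t<0$. The set $H_t\setminus[0,\infty)$ is simply connected. It has $R\Gamma_c=0$ for constant coefficients, because $H_t$ and $[0,\infty)$ do. Only the ray $(0,\infty)$ contributes to $\Psi(\Delta_s)$, and it contributes $\kk$ in degree $0$.
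\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
By \eqref{eq:min} and Proposition \ref{prop:whittaker}, we have $\Psi(\Delta_{w^\beta})\cong\kk$. Choose $\theta_\beta\cong\Delta_{w^\beta}$ and an isomorphism $\iota_\beta:\Psi(\theta_\beta)\isom\kk$. For neutral blocks, choose $\delta$ with its canonical trivialization.

Since $\End(\theta_\beta)=\kk$ and $\Psi$ is $\kk$-linear, $\Psi$ is bijective on morphisms between any two objects isomorphic to $\theta_\beta$. By \eqref{eq:min}, there is then a unique isomorphism $b_{\beta,\gamma}$ with $\iota_{\beta\gamma}\circ\Psi(b_{\beta,\gamma})=\iota_\beta\otimes\iota_\gamma$. The two isomorphisms $\theta_\beta\star\theta_\gamma\star\theta_{\gamma'}\to\theta_{\beta\gamma\gamma'}$ have the same image under $\Psi$, so they are equal. Unitality follows in the same way.
\end{proof}

We fix these choices. For non-integral $s$, we take $E_s=\theta_\gamma$, where $\gamma$ is the block of $s$.

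\section{Maximal Sheaves}\label{sec:max}

In this section we construct a sheaf which behaves like the constant sheaf on the flag variety of the endoscopic group. The model is the following observation. For trivial monodromy, the constant sheaf on a Schubert variety is the lowest cohomology sheaf of the direct image from a Bott--Samelson resolution.

\subsection{Truncation}

Define classes of objects
\[D^0=\langle\Delta_w\rangle,\qquad D^{\ge n}=\langle\Delta_w[-i]:i\ge n\rangle,\qquad D^{\ev}=\langle\Delta_w[-2i]:i\ge0\rangle.\]

\begin{lemma}\label{lem:vanishing}
We have $\Hom(D^0,D^{\ge1})=0$. Hence, if $X\to X'$ has its cone in $D^{\ge1}$, then $\Hom(A,X)\to\Hom(A,X')$ is bijective for every $A\in D^0$.
\end{lemma}
\begin{proof}
We show that $\Hom(\Delta_v,\Delta_w[-i])=0$ for $i>0$, for all $v$ and all monodromies, by induction on $\ell(w)$. The case $w=e$ is Lemma \ref{lem:facts}(1).

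Let $w=xs>x$. If $s$ is not $\cL x$-integral, convolve both arguments with $E_s$ and apply induction. Otherwise,
\[\Hom(\Delta_v,\Delta_w[-i])\cong\Hom(\Delta_v\star\nabla_s[2],\Delta_x[-i]).\]
Now $\Delta_v\star\nabla_s$ is an extension of $\Delta_v[-1]$ by $\Delta_v\star E_s$. By Lemma \ref{lem:rules}, $\Delta_v\star\nabla_s[2]$ therefore lies in $\langle\Delta_y[j]:0\le j\le2\rangle$. So the group vanishes by induction.
\end{proof}

\begin{lemma}\label{lem:truncation}
Let $\cS\subseteq D^0$. Every $X\in\langle\cS[-2i]:i\ge0\rangle$ fits into a distinguished triangle
\[\tau X\to X\to X'\to,\qquad\tau X\in\langle\cS\rangle,\quad X'\in\langle\cS[-2i]:i\ge1\rangle.\]
The object $\tau X$ represents $\Hom(-,X)$ on $D^0$. In particular, it is functorial in $X$ and independent of $\cS$.
\end{lemma}
\begin{proof}
Put $\mathcal U=\langle\cS\rangle$ and $\mathcal V=\langle\cS[-2i]:i\ge1\rangle$. We use the associative operation $*$ on classes of objects from \cite[\S1.3.9]{BBD}. Lemma \ref{lem:vanishing} gives $\Hom(\mathcal U,\mathcal V[1])=0$. So every object of $\mathcal V*\mathcal U$ splits, and lies in $\mathcal U*\mathcal V$. It follows that $\mathcal U*\mathcal V$ is closed under extensions, and hence contains $X$. The remaining claims follow from Lemma \ref{lem:vanishing}.
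\end{proof}

Let $X\in D^{\ev}$. Since $R$ lives in even degrees, $j_v^*X$ is a direct sum of objects $K_v[-2i]$ with $i\ge0$. The functor
\[M_v(X)=\Hom(K_v,j_v^*X)\]
takes distinguished triangles in $D^{\ev}$ to short exact sequences of free $\kk$-modules. Its rank $m_v(X)$ is the number of factors $\Delta_v$ in any presentation of $X$ as an iterated extension of the $\Delta_w[-2i]$. Moreover, there is a natural isomorphism $j_v^*\tau X\cong M_v(X)\otimes K_v$.

\subsection{Truncated Bott--Samelson Complexes}

By \eqref{eq:even}, we may define $\Theta_{\uw}=\tau E_{\uw}$.

\begin{lemma}\label{lem:theta}
\leavevmode
\begin{enumerate}
\item We have $j_v^*\Theta_{\uw}\cong K_v$ for $v\in Z(\uw)$, and $j_v^*\Theta_{\uw}=0$ otherwise.
\item If the last letter of $\uw s$ is not integral, then $\Theta_{\uw s}\cong\Theta_{\uw}\star E_s$.
\item If it is integral, then $\tau(\id\star\epsilon):\Theta_{\uw s}\to\Theta_{\uw}$ is an isomorphism on every cell indexed by $Z(\uw)$. Moreover, $\Theta_{\uw s}\star\nabla_s\cong\Theta_{\uw s}$.
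\end{enumerate}
\end{lemma}
\begin{proof}
For non-integral $s$, the equivalence $(-)\star E_s$ permutes the standard objects. This gives (2), and the corresponding inductive step of (1).

Let $s$ be integral, and assume (1) for $\uw$. By Lemma \ref{lem:rules},
\begin{equation}\label{eq:mult}
m_v(E_{\uw s})=m_{\min(v,vs)}(E_{\uw})\le1.
\end{equation}
By the mirror image of that lemma, left convolution with $E_{\uw}$ preserves $D^{\ev}$. So all three terms of the triangle
\[E_{\uw}\star\Delta_s\to E_{\uw s}\to E_{\uw}\to\]
lie in $D^{\ev}$. Consequently $M_v(E_{\uw s})\to M_v(E_{\uw})$ is onto. For $v\in Z(\uw)$, it is then bijective by \eqref{eq:mult}. This proves the first claim of (3).

The set $\{v\mid m_v(E_{\uw s})=1\}$ thus contains $Z(\uw)$. By \eqref{eq:mult}, it is stable under $s$ and contained in $Z(\uw)\cup Z(\uw)s=Z(\uw s)$. So it equals $Z(\uw s)$, which proves (1).

For the last claim, let $\cS=\{\Delta_v\star E_s\mid v<vs\}\subseteq D^0$. By Lemma \ref{lem:rules}, $E_{\uw s}\in\langle\cS[-2i]:i\ge0\rangle$. The equivalence $(-)\star\nabla_s$ fixes, up to isomorphism, the object $E_{\uw s}$ and each object of $\cS$. It therefore carries the triangle of Lemma \ref{lem:truncation} for $E_{\uw s}$ to another such triangle. The claim follows from the uniqueness of $\tau E_{\uw s}$.
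\end{proof}

The next result is the analogue of the computation of the compactly supported cohomology of a Bruhat cell.

\begin{proposition}\label{prop:cells}
Let $I$ be finite and closed, and let $\uw$ be an $I$-large expression in a block $\beta$ from $\cL$ to $\cL'$. For $x\in I$ with $\cL x=\cL'$, there is an isomorphism of graded $\kk$-modules
\[\Hom^\bullet(\Theta_{\uw},\Delta_x)\cong\begin{cases}R(-2\ell_\cL(x))&\text{if }x\in\beta,\\0&\text{otherwise}.\end{cases}\]
\end{proposition}
\begin{proof}
We argue by induction on $\ell(x)$, for all $\beta$ and $\uw$ at once. The case $x=e$ follows from Lemma \ref{lem:theta}(1). Let $x=ys>y$. We may assume that $I=\{\le x\}$, so that $Is=I$. Then $\uw s$ is also $I$-large, and its block contains $y$ if and only if $x\in\beta$.

If $s$ is not $\cL'$-integral, Lemma \ref{lem:theta}(2) gives $\Hom^\bullet(\Theta_{\uw},\Delta_x)\cong\Hom^\bullet(\Theta_{\uw s},\Delta_y)$. In this case $\ell_\cL(x)=\ell_\cL(y)$.

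If $s$ is $\cL'$-integral, then $\Theta_{\uw s}|_I\cong\Theta_{\uw}|_I$ by parts (1) and (3) of Lemma \ref{lem:theta}. Hence
\[\Hom^\bullet(\Theta_{\uw},\Delta_x)\cong\Hom^\bullet(\Theta_{\uw s},\Delta_y\star\Delta_s)\cong\Hom^\bullet(\Theta_{\uw s}\star\nabla_s[2],\Delta_y)\cong\Hom^\bullet(\Theta_{\uw s},\Delta_y)(-2).\]
In this case $\ell_\cL(x)=\ell_\cL(y)+1$. Both cases are now covered by induction.
\end{proof}

\subsection{Rigidified Objects}

Put
\[\cN=\langle\Delta_x[-i]: i\ge0,\ i+2\ell_\cL(x)\ge2\rangle.\]

\begin{definition}
A \emph{rigidified object} of a block $\beta$ is a pair $(A,a)$, where $a:A\to\theta_\beta$ is a morphism whose cocone lies in $\cN$. Morphisms of rigidified objects are required to commute with the maps $a$.
\end{definition}

For example, $(\theta_\beta,\id)$ is rigidified. So is $(E_s,\epsilon)$ when $s$ is integral.

\begin{lemma}\label{lem:product}
Let $(A,a)$ and $(A',a')$ be rigidified objects of composable blocks $\beta$ and $\gamma$. Then $(A\star A',\,b_{\beta,\gamma}\circ(a\star a'))$ is a rigidified object of $\beta\gamma$.
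\end{lemma}
\begin{proof}
We have $\Delta_v\star\Delta_s\cong\Delta_{vs}$ unless $s$ is integral and $vs<v$. In that case $\Delta_v\star\Delta_s$ lies in $\langle\Delta_v[-1],\Delta_v[-2],\Delta_{vs}[-2]\rangle$. By \eqref{eq:length}, it follows that $\cN\star\Delta_s\subseteq\cN$. Hence $\cN\star D^{\ge0}\subseteq\cN$. Also $\theta_\beta\star\cN\subseteq\cN$, because $\theta_\beta\star(-)$ permutes the standard objects and preserves monodromic length.

Let $N$ and $N'$ be the cocones of $a$ and $a'$. The cocone of $a\star a'$ is an extension of $\theta_\beta\star N'$ by $N\star A'$. Since $A'\in D^{\ge0}$, both lie in $\cN$.
\end{proof}

\begin{proposition}\label{prop:initial}
Let $I$ be a finite closed set containing $w^\beta$. The category of rigidified objects of $\beta$ supported on $I$ has an initial object $\Theta_\beta^I$, with the following properties.
\begin{enumerate}
\item We have $j_x^*\Theta_\beta^I\cong K_x$ for $x\in\beta\cap I$, and $j_x^*\Theta_\beta^I=0$ otherwise. In particular, $\Theta_\beta^I\in D^0$.
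\item If $A$ is a rigidified object of $\beta$ supported on $I$, then $\Hom(\Theta_\beta^I,A)$ is free of rank one, generated by the morphism of rigidified objects.
\item If $J\supseteq I$ is finite and closed, the canonical map $\Theta_\beta^J\to\Theta_\beta^I$ induces an isomorphism $\Theta_\beta^J|_I\cong\Theta_\beta^I$.
\item If $s$ is integral for the right monodromy and $Is=I$, then $\Theta_\beta^I\star\nabla_s\cong\Theta_\beta^I$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose an $I$-large expression $\uw$ in $\beta$ by Lemma \ref{lem:large}, and put $\Theta=\Theta_{\uw}|_I$. Property (1) holds for $\Theta$ by Lemma \ref{lem:theta}(1). Since $\theta_\beta\cong\nabla_{w^\beta}$, we have $\Hom(\Theta,\theta_\beta)\cong\kk$. Let $a_0$ be a generator. Its cocone is an iterated extension of the $\Delta_x$ with $x\in\beta\cap I$ and $x\ne w^\beta$. All these $x$ have $\ell_\cL(x)\ge1$, so $(\Theta,a_0)$ is rigidified.

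Let $(A,a)$ be rigidified and supported on $I$, and let $N$ be the cocone of $a$. Since $N=N|_I$, it is an iterated extension of objects $\Delta_x[-i]$ with $x\in I$ and $i+2\ell_\cL(x)\ge2$. By Proposition \ref{prop:cells},
\[\Hom(\Theta,N)=\Hom(\Theta,N[1])=0.\]
So composition with $a$ is a bijection $\Hom(\Theta,A)\to\kk a_0$. This proves (2), and shows that $(\Theta,a_0)$ is initial.

For (3), use the same $J$-large expression for $I$ and $J$. For (4), use the expression $\uw s$, apply Lemma \ref{lem:theta}(3), and recall that $(-)\star\nabla_s$ commutes with $(-)|_I$.
\end{proof}

\section{Soergel Functor}\label{sec:soergel}

Throughout this section, we assume that no simple root vanishes in $\fh_\kk^*$.

\subsection{Definition}

For a complex $F$ with monodromies $(\cL,\cL')$, put
\[\HH(F)=\bigoplus_\beta\Hom^\bullet(\Theta_\beta^I,F).\]
Here $\beta$ runs over the blocks from $\cL$ to $\cL'$. In each summand, $I$ is any finite closed set containing $w^\beta$ and the support of $F$; by Proposition \ref{prop:initial}(3), the choice does not matter. This is a cohomological functor to graded $R$-bimodules. By Proposition \ref{prop:initial}(1),
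\begin{equation}\label{eq:costd}
\HH(\nabla_w)\cong R_w.
\end{equation}

Let $A$ be rigidified and let $f\in\Hom^\bullet(A,F)$. Composing $f$ with the canonical map $\Theta_\beta^I\to A$, for $I$ large, gives a class $[f]\in\HH(F)$. This class is unchanged if $f$ is precomposed with a morphism of rigidified objects. By Lemma \ref{lem:product}, we therefore have well-defined natural maps of graded bimodules
\[c(F,F'):\HH(F)\otimes_R\HH(F')\to\HH(F\star F'),\qquad[f]\otimes[f']\mapsto[f\star f'].\]
To fix signs, we view an element of $\Hom^n(A,F)$ as a map $A\otimes\kk[-n]\to F$, and we use the associative identifications $\kk[-n]\otimes\kk[-m]=\kk[-n-m]$. No signs enter the $R$-module structures, as $R$ is even.

By Theorem \ref{thm:minimal}, convolution of rigidified objects is associative and unital. Hence so are the maps $c$, with unit $\HH(\delta)=R\,[\id]$. Thus $\HH$ is a lax 2-functor.

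\begin{lemma}\label{lem:rankone}
If $s$ is not integral, then $\HH(E_s)\cong R_s$ is generated by $[\id]$. If $s$ is integral, then $\HH(\nabla_s)\cong R_s$ is generated by $[q]$, and $(\HH(\epsilon),\HH(q))$ is an isomorphism
\[\HH(E_s)\isom C_s\subseteq R\oplus R_s.\]
In this case, the map $\HH(\Delta_s)\to\HH(\nabla_s)$ is injective with image $\alpha_sR_s$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:costd} and Proposition \ref{prop:initial}(2).

Let $s$ be integral. By Proposition \ref{prop:initial}(2), $[\id]$ generates the degree $0$ part of $\HH(E_s)$. The cone of $q$ is $\delta[-1]$, so $\HH(q)$ is bijective in degree $0$ by Lemma \ref{lem:vanishing}. Hence $[q]$ generates $\HH(\nabla_s)$. As $\HH(\epsilon)$ and $\HH(q)$ are onto, there are short exact sequences
\begin{equation}\label{eq:ses}
0\to\HH(\delta[-2])\to\HH(E_s)\to\HH(\nabla_s)\to0,\qquad0\to\HH(\Delta_s)\to\HH(E_s)\to\HH(\delta)\to0.
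\end{equation}
The first shows that $[\id]$ and $\HH(\eta)(1)$ form a basis of $\HH(E_s)$. These elements map to $(1,1)$ and $(\pm\alpha_s,0)$, which form a basis of $C_s$. The second sequence then identifies $\HH(\Delta_s)$ with $0\oplus\alpha_sR_s$.
\end{proof}

\subsection{2-Categorical Structure}

\begin{proposition}\label{prop:monoidal}
The map $c(F,F')$ is an isomorphism for all $F$, whenever $F'$ is one of $E_s$, $\Delta_s$, $\nabla_s$, or a convolution of such objects.
\end{proposition}
\begin{proof}
By associativity, we may assume that there is a single factor. Fix a block $\beta$. Choose a finite closed set $I=Is$ containing $w^\beta$ and the support of $F$, and put $\Theta=\Theta_\beta^I$.

Suppose that $s$ is not integral, and let $\gamma$ be its block. Then $(-)\star E_s$ is an equivalence from the rigidified objects of $\beta$ supported on $I$ to those of $\beta\gamma$. So $\Theta\star E_s$ is initial. Thus $[f]\mapsto[f\star\id]$ is bijective, which proves the claim.

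Suppose that $s$ is integral. We begin with $F'=\nabla_s$. Let $\varphi$ be the composite
\[\Theta\to\Theta\star E_s\xrightarrow{\id\star q}\Theta\star\nabla_s,\]
where the first arrow is the morphism of rigidified objects. That arrow generates $\Hom(\Theta,\Theta\star E_s)$ by Proposition \ref{prop:initial}(2). The second arrow has cone $\Theta[-1]\in D^{\ge1}$. By Lemma \ref{lem:vanishing}, $\varphi$ therefore generates $\Hom(\Theta,\Theta\star\nabla_s)$.

By Proposition \ref{prop:initial}, $\Theta\star\nabla_s\cong\Theta$ and $\End(\Theta)=\kk$. So $\varphi$ is an isomorphism. For $f\in\Hom^\bullet(\Theta,F)$, we have
\[c(F,\nabla_s)(f\otimes[q])=(f\star\id)\circ\varphi.\]
Since $(-)\star\nabla_s$ is an equivalence, $c(F,\nabla_s)$ is bijective.

The sequences \eqref{eq:ses} split as left $R$-modules, so they remain exact after applying $\HH(F)\otimes_R(-)$. Tensor the first with $\HH(F)$, and compare it with the long exact sequence of the triangle $F[-2]\to F\star E_s\to F\star\nabla_s\to$. Since $c(F,\nabla_s)$ is onto, so is $\HH(F\star E_s)\to\HH(F\star\nabla_s)$. Thus the long exact sequence breaks up into short ones, and $c(F,E_s)$ is bijective by the five lemma. The same argument with the second sequence treats $\Delta_s$.
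\end{proof}

\subsection{Localization}

Since $W$ need not act faithfully on $\fh_\kk$, the bimodule $\HH(F)$ does not determine its decomposition over $Q$. We construct the decomposition directly. Let $\HH(F)_Q^w$ be the sum of the images of $\HH(\Delta_w)_Q$ under all elements of $\Hom^\bullet(\Delta_w,F)$. These submodules are clearly functorial in $F$.

\begin{proposition}\label{prop:localization}
We have $\HH(F)_Q=\bigoplus_w\HH(F)_Q^w$. The isomorphisms of Lemma \ref{lem:rankone} respect these decompositions, and so do the maps $c(F,E_{\uw})$.
\end{proposition}
\begin{proof}
Convolve the maps $\Delta_s\to\nabla_s$ along a reduced expression of $w$. By Lemma \ref{lem:rankone} and Proposition \ref{prop:monoidal}, we have $\HH(\Delta_w)\cong R_w(-2\ell_\cL(w))$, and the resulting map $\Delta_w\to\nabla_w$ is an isomorphism on $\HH(-)_Q$.

Consider the evaluation map
\[\bigoplus_w\Hom^\bullet(\Delta_w,F)\otimes_R\HH(\Delta_w)_Q\to\HH(F)_Q,\]
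where the tensor product uses the right action on both factors. Both sides are cohomological in $F$. For $F=\nabla_v$, the map is a surjection between free $Q$-modules of rank one, hence bijective. So it is bijective for all $F$. This proves the first claim. It also shows that $\HH(\Delta_v)_Q$ and $\HH(\nabla_v)_Q$ lie entirely in the component $v$. The second claim follows by functoriality.

For the third, associativity reduces us to $c(F,E_s)$. Naturality then reduces us to showing that $\HH(\Delta_v\star\Delta_s)_Q$ lies in the component $vs$. This is clear unless $s$ is integral and $vs<v$. In that case, the map
\[\Delta_v\star\Delta_s\to\Delta_v\star\nabla_s\cong\Delta_{vs}[-2]\]
is an isomorphism on $\HH(-)_Q$, by Lemma \ref{lem:rankone} and Proposition \ref{prop:monoidal}.
\end{proof}

\subsection{Equivalence with Soergel Bimodules}

We have now constructed a 2-functor
\[\HH:\Par(G,\kk,\fo)\to\Alg(\fh_\kk,W,\fo),\qquad\HH(E_{\uw}[n])\cong B_{\uw}(n).\]

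\begin{theorem}\label{thm:soergel}
The 2-functor $\HH$ is an equivalence.
\end{theorem}
\begin{proof}
Only full faithfulness remains. By parts (3) and (4) of Lemma \ref{lem:facts}, every 1-morphism of $\Par(G,\kk,\fo)$ has a dual there. A 2-functor preserves duals and the associated adjunction isomorphisms. So it is enough to show, for $F=E_{\uw}$ with equal left and right monodromy, that the map
\[\Hom^\bullet(\delta,F)\to\Hom^\bullet_{\mathcal C}(R,\HH(F))=\HH(F)\cap\HH(F)_Q^e,\qquad f\mapsto\HH(f)(1),\]
is bijective.

We claim that $\Hom^\bullet(\delta,F)\to\HH(F)$ is injective with free cokernel for every $F\in\langle\nabla_w[-2i]\rangle$. By \eqref{eq:even}, this includes $F=E_{\uw}$. For $F=\nabla_e$, the map is bijective. For $F=\nabla_w$ with $w\ne e$, the source is zero and the target is free. Both functors vanish in odd degrees on the class in question, so they take extensions to short exact sequences. The claim follows from the snake lemma.

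By definition, the image of $\Hom^\bullet(\delta,F)$ spans $\HH(F)_Q^e$ over $Q$. Since the cokernel is torsion-free, the image is all of $\HH(F)\cap\HH(F)_Q^e$.
\end{proof}

\section{Monodromic Riche--Williamson Theorem}\label{sec:proof}

\subsection{Reduction to Characteristic Zero}

We return to an arbitrary $\kk$.

\begin{lemma}\label{lem:lift}
Suppose that $\fo$ is a single orbit. There exist a noetherian domain $\kk'$ of characteristic $0$ and finite global dimension, a homomorphism $\kk'\to\kk$, and an admissible orbit $\fo'\subseteq\Ch(T,\kk')$, such that $\fo'\to\fo$ is a bijection which preserves and reflects integrality. Moreover,
\[\kk\otimes_{\kk'}\Par(G,\kk',\fo')\simeq\Par(G,\kk,\fo).\]
\end{lemma}
\begin{proof}
All members of $\fo$ have the same image $\Gamma\subseteq\kk^\times$. This group is finitely generated. Since $\kk$ is a domain, $\Gamma\cong\Z/n\times\Z^r$, and a generator of $\Z/n$ is a root of the $n$-th cyclotomic polynomial. We obtain a homomorphism $\Z[\zeta_n][t_1^{\pm1},\dots,t_r^{\pm1}]\to\kk$, together with a lift of $\Gamma$ to the units of its source.

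Let $\kk'$ be obtained from this source by inverting each $\gamma-1$, with $\gamma\in\Gamma$, that becomes a unit in $\kk$. It is a regular domain of finite dimension. Composing the members of $\fo$ with the lift of $\Gamma$ gives the required orbit $\fo'$.

Extension of scalars is compatible with convolution. It sends $\Delta_w$, $\nabla_w$ and $E_s$ to the objects with the same names. Consider the map
\[\kk\otimes_{\kk'}\Hom^\bullet(F,F')\to\Hom^\bullet(\kk\otimes^LF,\kk\otimes^LF').\]
For $F=\Delta_v$ and $F'=\nabla_w$ it is bijective, and the Hom spaces are free and even, by Lemma \ref{lem:facts}(1). These three properties pass to even shifts and to extensions in each variable. By \eqref{eq:even}, they hold for all pairs of Bott--Samelson complexes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (2) is Theorem \ref{thm:soergel}. Part (3) follows from it and \eqref{eq:abe}, since Demazure surjectivity forces the simple roots to be nonzero.

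For (1), there are no 1-morphisms between different orbits, so we may assume that $\fo$ is a single orbit. By Lemma \ref{lem:lift}, Theorem \ref{thm:soergel} over $\kk'$, and Lemma \ref{lem:flat},
\[\Par(G,\kk,\fo)\simeq\kk\otimes_{\kk'}\Alg(\fh_{\kk'},W,\fo')\simeq\kk\otimes_\Z\Alg(\fh_\Z,W,\fo).\qedhere\]
\end{proof}

\subsection{Endoscopy}

Fix $\cL\in\fo$. By \cite[\S3]{Dy}, $W_\cL^\circ$ is a Coxeter group whose simple reflections are its elements $r$ with $\ell_\cL(r)=1$. Let $\Alg(\fh_\Z,W_\cL^\circ)$ be the monoidal category generated by the corresponding bimodules $C_r$ and their shifts. The group
\[\Omega_\cL=\{w\in W_\cL\mid\ell_\cL(w)=0\}\]
acts on this category by $M\mapsto R_w\otimes_RM\otimes_RR_{w^{-1}}$.

\begin{corollary}[Monodromic-Endoscopic Equivalence]\label{cor:endoscopy}
The monoidal category of endomorphisms of $\cL$ in $\Par(G,\kk,\fo)$ is equivalent to the untwisted semidirect product
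\[\bigl(\kk\otimes_\Z\Alg(\fh_\Z,W_\cL^\circ)\bigr)\rtimes\Omega_\cL.\]
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main}(1), we may work with bimodules over $\Z$, and argue as in \cite[\S3.5]{Sa26}. The simple reflections of $W_\cL^\circ$ are exactly the elements $xsx^{-1}$ with $\ell_\cL(x)=0$ and $s$ integral for $\cL x$. We have $R_x\otimes_RC_s\cong C_{xsx^{-1}}\otimes_RR_x$. Hence the Bott--Samelson bimodules from $\cL$ to $\cL$ are, up to isomorphism and shift, the products
\[C_{r_1}\otimes_R\cdots\otimes_RC_{r_m}\otimes_RR_w,\]
with each $r_i$ simple in $W_\cL^\circ$ and $w\in\Omega_\cL$. Different $w$ belong to different blocks, so there are no morphisms between the corresponding objects. Finally, each $R_w$ is invertible, and the isomorphisms $R_v\otimes_RR_w\cong R_{vw}$ given by $1\otimes1\mapsto1$ are associative.
\end{proof}

\end{document}
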